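# The exact Turán problem for 3-uniform tight cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_\ell$ be the 3-uniform tight cycle, where $\ell\ge5$ and $3\nmid\ell$. Its Turán density is known to be $2\sqrt3-3$, which determines $\mathrm{ex}(n,C_\ell)$ up to $o(n^3)$. For every such $\ell\ne7$ and all large $n$, we prove an exact recurrence for $\mathrm{ex}(n,C_\ell)$ and describe all extremal 3-graphs. This determines the Turán number up to $O(1)$. The length 7 behaves differently, and there we determine the second-order term. We also prove stability for $C_5$.

## 1. Introduction

The edges of $C_\ell$ are the $\ell$ consecutive triples of $\mathbb Z_\ell$. Throughout, $\ell\ge5$ is fixed, $3\nmid \ell$, and $\mathrm{ex}(n)=\mathrm{ex}(n,C_\ell)$. Put
$$\alpha=2\sqrt3-3,\qquad \beta=\tfrac{\sqrt3-1}{2},\qquad \gamma=1-\beta=\sqrt3\,\beta .$$

For disjoint sets $A,B$, let $K(A,B)$ consist of all triples with two vertices in $A$ and one in $B$. The construction of Mubayi and Rödl [MR] takes $K(A,B)$ and iterates inside $B$. Its maximum size $f(n)$ satisfies
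$$f(n)=\max_{a+b=n,\ a\ge1}\Big\{\tbinom a2b+f(b)\Big\}=(\alpha+o(1))\tbinom n3,$$
and the maximum is attained at $a=(\gamma+o(1))n$.

### Previous results

- Kamčev, Letzter and Pokrovskiy [KLP] proved $\pi(C_\ell)=\alpha$ for large $\ell$.
- Bodnár, León, Liu and Pikhurko [BLLP] proved this, with stability, for all $\ell\ge7$. They also showed $\mathrm{ex}(n,\{C_4,C_5\})=f(n)+O(1)$.
- Graham proved $\pi(C_5)=\alpha$. We quote his result from Dvořák, Lidický, Pfender and Volec [DLPV], who reprove it. That paper does not address stability.

For a single cycle, these results give $\mathrm{ex}(n)\le f(n)+o(n^3)$. In [BLLP] it is shown that $\mathrm{ex}(n)-f(n)$ is at least $(\alpha/6-o(1))n^2$ for $\ell=5$, is $\Omega(n^2)$ for $\ell\equiv1\pmod 3$, and is $\Omega(n)$ in the remaining cases. Even an upper bound of $O(n^2)$ is left open there.

### New results

A 3-graph is *linear* if any two edges share at most one vertex. A *sunflower* is a linear 3-graph whose edges have a common vertex. The maximum size of a linear 3-graph on $a$ vertices is [S]
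$$P(a)=\Big\lfloor \tfrac a3\big\lfloor\tfrac{a-1}2\big\rfloor\Big\rfloor-\mathbf 1[a\equiv5 \ (\mathrm{mod}\ 6)].$$

**Theorem 1.** For all sufficiently large $n$,
$$
\mathrm{ex}(n)=\max_{\substack{a+b=n\\ a\ge2,\ b\ge 1}}\left\{\binom a2b+\begin{cases}P(a)+\mathrm{ex}(b),&\ell=5,\\ \lfloor\frac{a-1}2\rfloor+\mathrm{ex}(b),&\ell\ge8,\ \ell\equiv2\pmod3,\\ \mathrm{ex}(b+1),&\ell\ge10,\ \ell\equiv1\pmod 3\end{cases}\right\}.
$$
Every extremal 3-graph has a vertex partition $(A,B)$ with $|A|=(\gamma+o(1))n$ such that it is the union of $K(A,B)$ and, respectively:

1. a maximum linear 3-graph on $A$ and an extremal 3-graph on $B$;
2. a maximum sunflower on $A$ and an extremal 3-graph on $B$;
3. an extremal 3-graph on $B\cup\{v\}$, for one vertex $v\in A$.

Two solutions of the same recurrence differ by a bounded amount. So Theorem 1 gives $\mathrm{ex}(n)$ up to $O(1)$, and exactly in terms of finitely many initial values.

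**Theorem 2.** As $n\to\infty$,
$$
\mathrm{ex}(n)-f(n)\sim\begin{cases}\dfrac{\alpha}{6}\,n^2,&\ell=5,\\[2mm] \dfrac{\alpha^2}{3\sqrt3}\,n^2,&\ell=7,\\[2mm] n/2,&\ell\ge8,\ \ell\equiv2\pmod 3,\\[1mm] \dfrac{\alpha^2}{6}\,n^2,&\ell\ge10,\ \ell\equiv1\pmod 3.\end{cases}
$$

In particular, the third recurrence of Theorem 1 is false for $\ell=7$. We do not obtain an exact recurrence for that length.

**Theorem 3.** Every $C_5$-free 3-graph $H$ with $(\alpha-o(1))\binom n3$ edges has a partition $(A,B)$ with $|A|=(\gamma+o(1))n$ such that $H$ differs from $K(A,B)\cup H[B]$ in $o(n^3)$ triples.

The 3-graph $H[B]$ then has density $\alpha-o(1)$. Iterating gives Erdős–Simonovits stability for $C_5$.

Our arguments use no computer calculations, but they rely on the two computer-assisted theorems quoted in the next section.

## 2. Notation and quoted results

Write $L_v$ for the link graph of a vertex $v$. Given a partition $(A,B)$ of $V(H)$, put $a=|A|$ and $b=|B|$. Let $\mathcal M=K(A,B)\setminus H$ be the set of *missing* triples. Let $\mathcal B$ be the set of *bad* edges, meaning edges of type $AAA$ or $ABB$. Then
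$$|H|=\tbinom a2b+|H[B]|+|\mathcal B|-|\mathcal M|. \tag{1}$$
We use the identities
$$\frac\alpha2=\gamma\beta=\frac{\gamma^2}2+\frac{\alpha\beta^2}2,\qquad 3x^2y+\alpha y^3=\alpha-\alpha x(x-\sqrt3y)^2\quad(x+y=1). \tag{2}$$

**Theorem A** ([BLLP, Theorems 1.1 and 1.2]; this form is Lemma 5.1 there, with the reduction in Section 2). For $\ell\ge7$ with $3\nmid\ell$, we have $\pi(C_\ell)=\alpha$, and the statement of Theorem 3 holds with $C_\ell$ in place of $C_5$.

The *cut* of a partition is $|H\cap K(A,B)|$. The *margin* of a vertex is
$$g(v)=|L_v[A]|-|L_v[A,B]|.$$
The partition is *locally maximal* if $g\le0$ on $A$ and $g\ge0$ on $B$; equivalently, moving one vertex cannot increase the cut. Call the partition *good* if it is locally maximal and its cut is at least $\frac25\binom n3$. For large $n$, a good partition has $a>n/2$ and $b=\Omega(n)$.

**Theorem B** (Graham; [DLPV, Theorem 2, Propositions 8 and 9, Section 5]). We have $\pi(C_5)=\alpha$. Moreover, consider a sequence of $C_5$-free 3-graphs with $n\to\infty$ vertices and at least $0.4641\binom n3$ edges.

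1. The maximum cut is at least $(\frac25-o(1))\binom n3$.
2. If all degrees differ by $o(n^2)$, then every good partition satisfies $|\mathcal B|-|\mathcal M|\le o(n^3)$.

The two propositions are displayed in [DLPV] for density $\alpha-o(1)$. As stated in Section 5 there, their certificates use this hypothesis only through the threshold $0.4641$. We need the threshold form, because we exploit the gap between $0.4641$ and $\alpha=0.4641016\ldots$ Theorem B is used only for $\ell=5$.

## 3. Constructions

We read a tight cycle as a cyclic word in the letters $A,B$. The first construction below is from [BLLP]. The other two refine their idea of enlarging the link of one vertex.

### The case $\ell\equiv2\pmod 3$

Add to $K(A,B)$ a $C_\ell$-free 3-graph on $B$ and a linear 3-graph $F$ on $A$. There are no $ABB$ edges. So in a tight cycle not contained in $B$, the runs of $B$ have length 1 and the runs of $A$ have length 2 or 3.

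If the length of the cycle is $2$ modulo 3, at least two runs have length 3. The length is then at least 8, and $F$ has two disjoint edges. Thus the construction is $C_\ell$-free if $\ell=5$ or if $F$ is a sunflower.

### The case $\ell\equiv1\pmod 3$

Add to $K(A,B)$ a $C_\ell$-free 3-graph on $B\cup\{v\}$, where $v\in A$. Consider a tight cycle that meets $A\setminus\{v\}$.

A run of at least two $B$'s would have $v$ on both sides, which is impossible. Every run of $A$'s has length 2, except possibly one run consisting of $v$ alone. So the length is $0$ or $2$ modulo 3.

These two constructions give the lower bounds in Theorem 1.

### The case $\ell=7$

Take an optimal Mubayi–Rödl construction with successive parts $A_1,A_2,\dots$, and put $B_i=\bigcup_{j>i}A_j$. Fix $k$. For $1\le i<j\le k$, choose distinct *special* vertices $v_{ij}\in A_i$, and add all triples $v_{ij}xy$ with $x\in A_j$ and $y\in B_j$. Then delete the $O_k(n)$ edges containing at least two special vertices.

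We show that the result is $C_7$-free. Call the other vertices *ordinary*. The *level* of an ordinary pair is the least $h$ such that it meets $A_h$. The three pairs of an ordinary edge have the same level. The link of $v_{ij}$ consists of the ordinary pairs in
$$\tbinom{A_h}{2}\ \ (h<i),\qquad A_i\times B_i,\qquad A_j\times B_j.$$
Hence a path in this link contains two different levels only if they are $i$ and $j$.

Suppose there is a copy of $C_7$. It has at most two special vertices, and two of them must be at distance 3. Different special vertices have different index pairs, so all consecutive ordinary pairs of the cycle have a common level $h$. Label the ordinary vertices $A$ or $B$ according to $(A_h,B_h)$.

Around a special vertex $v$, the word reads
$$AAvAA,\qquad ABvAB,\qquad BAvBA,\qquad\text{or}\qquad ABvBA.$$
In the first three cases, $v$ can be labelled so that each triple through it has exactly two $A$'s. Since $3\nmid7$, the last case must occur.

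The cycle therefore reads $ABvBApq$. Both $p$ and $q$ are next to an $A$, so neither is special of the last kind. Thus $BApqAB$ can be labelled with period 3. This forces $p=A$ and $q=B$, and the final triple $BAB$ is a contradiction.

Since $|A_j||B_j|=(\gamma\beta^{2j-1}+o(1))n^2$, letting $k\to\infty$ gives
$$\liminf_{n\to\infty}\frac{\mathrm{ex}(n,C_7)-f(n)}{n^2}\ge\sum_{j\ge2}(j-1)\gamma\beta^{2j-1}=\frac{\gamma\beta^3}{(1-\beta^2)^2}=\frac{\alpha^2}{3\sqrt3}. \tag{3}$$

## 4. Stability for $C_5$

Theorem B allows $|\mathcal B|$ and $|\mathcal M|$ to be equal and of order $n^3$. We show that such a 3-graph could be perturbed into a counterexample to Theorem B(2).

First we record two facts about a $C_5$-free 3-graph $H$ of density $\alpha-o(1)$.

**(F1)** *The maximum degree is at most $(\alpha/2+o(1))n^2$.* Every pair of vertices of $C_5$ lies in an edge, so cloning a vertex preserves $C_5$-freeness. If the bound failed, adding a small linear number of clones of one vertex would give density bounded above away from $\alpha$, contradicting $\pi(C_5)=\alpha$.

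**(F2)** *For large $n$, the maximum cut is at least $(\frac25+10^{-7})\binom n3$.* Keep each edge independently with probability $1-10^{-6}$. By Chernoff's inequality, the number of edges and all $2^n$ cuts shrink by this factor, up to $o(n^3)$. The density still exceeds $0.4641$, so Theorem B(1) applies.

**Lemma 4.** Let $L,L'$ be graphs on the same $s$-set, and let $Q$ be a subset of it. Suppose there is no triangle $zxy$ with $z\in Q$, $zx\in L$, $zy\in L'$ and $xy\in L\cap L'$. Then
$$|L|+|L'|\le \frac{s^2}2+\binom{s-|Q|}2 .$$

*Proof.* We use Motzkin–Straus symmetrisation. Put
$$u(xy)=\mathbf 1[xy\in L]+\mathbf 1[xy\in L']-\mathbf 1[x,y\notin Q].$$
Maximise $\sum_{\{x,y\}}u(xy)w_xw_y$ over probability vectors $w$, choosing a maximiser of minimal support. If $u(xy)\le0$, the sum is convex under shifting weight between $x$ and $y$. So $u\ge1$ on all pairs in the support.

Suppose $u(xy)=u(xz)=2$ for distinct $x,y,z$ in the support. Then $xy,xz\in L\cap L'$ and $yz\in L\cup L'$, so the hypothesis gives $y,z\notin Q$. It follows that $x\in Q$ and $yz\in L\cap L'$, a contradiction.

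Thus the pairs in the support with $u=2$ form a matching. The maximum is therefore at most $\frac12(1-\sum w_x^2)+\frac12\sum w_x^2=\frac12$. Evaluating at the uniform vector proves the lemma. ∎

**Lemma 5.** Consider a sequence of $C_5$-free 3-graphs $H$ with minimum degree $\delta(H)\ge(\alpha/2-o(1))n^2$, each with a good partition $(A,B)$.

(a) We have $a=(\gamma+o(1))n$, and $H[B]$ has density $\alpha+o(1)$. The numbers $e_{AAA}$ and $e_{ABB}$ of bad edges of the two types both equal $|\mathcal M|/2+o(n^3)$.

(b) We have $\min_v|g(v)|=\Omega(n^2)$, and the cut is at least $(\frac25+\Omega(1))\binom n3$.

*Proof.* (a) By (F1), all degrees are $(\alpha/2+o(1))n^2$. Theorem B(2), together with (1) and (2), gives the claims about $a$ and $H[B]$, and also
$$e_{AAA}+e_{ABB}=|\mathcal M|+o(n^3).$$
Summing degrees over $A$ gives $3e_{AAA}+e_{ABB}=2|\mathcal M|+o(n^3)$. This proves (a).

(b) Put $\kappa=\sqrt3/2$, and define $\mu_v,\nu_v$ by
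$$|L_v[A]|=(1-\mu_v)\tbinom a2,\qquad |L_v[A,B]|=\nu_v\,ab.$$
Applying (F1) to $H[B\cup\{v\}]$ gives $|L_v[B]|\le(\alpha/2+o(1))b^2$. The degree condition and (2) then give, for every $v$,
$$\nu_v\ge\kappa\mu_v-o(1). \tag{4}$$

Now let $v$ satisfy $g(v)\ge-o(n^2)$. Then $\nu_v\le\kappa(1-\mu_v)+o(1)$, so $\mu_v\le\frac12+o(1)$. This applies in particular to all vertices of $B$. We truncate these values at $\frac12$, which affects only the $o(1)$ terms. By the lower bound on the cut, the average of $\mu_w$ over $w\in B$ is at most
$$1-\frac{2/5}{3\gamma^2\beta}+o(1)<0.094.$$

For $w\in B\setminus\{v\}$, put $Q=\{z\in A:vwz\in H\}$. Lemma 4 applies to the links of $v$ and $w$ on $A\setminus\{v\}$, because a forbidden triangle would give the tight cycle $vzwyx$. Hence
$$|Q|/a\le1-\sqrt{1-\mu_v-\mu_w}+o(1).$$
The main term is convex and increasing in $\mu_w\in[0,\frac12]$. Averaging over $w$ gives
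$$\nu_v\le h(\mu_v)+o(1),\qquad h(\mu):=1-0.812\sqrt{1-\mu}-0.188\sqrt{\tfrac12-\mu}.$$

The function $h$ is convex and increasing, and
$$h(0.2)<0.171<0.2\kappa,\qquad h(0.5)<0.426<0.5\kappa.$$
So $h(\mu)<\kappa\mu$ on $[0.2,0.5]$. With (4), this gives $\mu_v<0.2$ and $\nu_v<0.171$ for large $n$. We have shown that
$$g(v)\ge-o(n^2)\quad\Longrightarrow\quad |L_v[A]|\ge0.16n^2\ \text{ and }\ g(v)\ge0.1n^2. \tag{5}$$
This holds along every subsequence, so $\min_v|g(v)|=\Omega(n^2)$.

Finally, let $(A',B')$ be a partition of maximum cut. It is good by (F2), so $|A'|=(\gamma+o(1))n$. It suffices to prove $A'\subseteq A$, since the two cuts then differ by $o(n^3)$.

Suppose $v\in A'\setminus A$, and write $|A\setminus A'|=\sigma n$. By (5), $|L_v[A]|\ge0.16n^2$. By local maximality of $(A',B')$, we have $|L_v[A']|\le d(v)/2\le0.117n^2$. The difference is at most $\sigma na$, so $0.06\le\sigma\le\beta+o(1)$.

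Up to $o(1)$, the density of $K(A,B)\cap K(A',B')$ is
$$3(\gamma-\sigma)^2(\beta-\sigma)+6(\gamma-\sigma)\sigma^2=3(\gamma-\sigma)(\gamma\beta-\sigma+3\sigma^2).$$
This is at most $3(0.574)(0.183)<0.32$ on $[0.06,0.25]$, and at most $3(0.384)(0.268)<0.32$ on $[0.25,\beta]$. But the edges counted by both cuts have density at least $0.8-\alpha-o(1)>0.33$, a contradiction. ∎

By a diagonal argument, Lemma 5(b) has the following uniform form.

**(R)** *There is $c>0$ with this property. If $n$ is large, $H$ is $C_5$-free and $\delta(H)\ge(\alpha/2-c)n^2$, then every good partition has $|g(v)|\ge cn^2$ for all $v$, and has cut at least $(\frac25+c)\binom n3$.*

A *step* deletes one vertex and adds a clone of another, placing the clone in the same part as its original. A step changes each surviving degree and margin by at most $2n$, and the cut by at most $n^2$. The clone has the same degree and margin as its original. By (R), a step made when $\delta(H)\ge(\alpha/2-c)n^2$ keeps a good partition good.

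*Proof of Theorem 3.* By (F1), after deleting $o(n)$ vertices we may assume $\delta(H)\ge(\alpha/2-o(1))n^2$. Take a partition of maximum cut, which is good by (F2). By Lemma 5(a), it suffices to show $|\mathcal M|=o(n^3)$. Suppose instead that $|\mathcal M|=\Omega(n^3)$ along a subsequence.

Fix $\theta\in(0,10^{-7})$ sufficiently small in terms of $c$. Define
$$J=|H|-\theta|H[B]|,\qquad \psi(x)=\tfrac12x^2(1-x)+\tfrac16(1-\theta)\alpha(1-x)^3.$$
Let $x_\theta$ maximise $\psi$ on $[\frac12,1]$. By (2), $x_\theta\to\gamma$ as $\theta\to0$. Also $x_\theta>\gamma$, because $\psi(x)<\psi(\gamma)$ for $x<\gamma$ and $\psi'(\gamma)>0$.

*Phase 1: change the part sizes.* Let $k=\lfloor(x_\theta-\gamma)n\rfloor$; we may assume $k\le cn/10$. Clone a uniformly random $k$-subset of $A$ and delete a uniformly random $k$-subset of $B$. These are $k$ steps. The minimum degree stays above $(\alpha/2-c/4)n^2$, so the partition stays good.

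Put $s=x_\theta/\gamma>1$ and $t=(1-x_\theta)/\beta<1$. An original edge with $i$ vertices in $A$ has $s^it^{3-i}+o(1)$ copies in expectation. By Lemma 5(a), with $\mathcal M$ denoting the original missing set,
$$\mathbb EJ=\psi(x_\theta)n^3+|\mathcal M|\Big(\frac{s^3}2+\frac{st^2}2-s^2t\Big)+o(n^3).$$
The bracket equals $s(s-t)^2/2>0$. So for some constant $\zeta>0$ we can fix an outcome with
$$J\ge(\psi(x_\theta)+\zeta)n^3. \tag{6}$$

*Phase 2: restore regularity.* Let $d_J$ denote degree when edges inside $B$ have weight $1-\theta$ and other edges have weight 1. While $\max d_J-\min d_J>2n$, delete a vertex of minimum $d_J$ and clone one of maximum $d_J$. This increases $J$ by at least $\max d_J-\min d_J-n$. So the process ends, and (6) persists.

Throughout the process,
$$(\alpha/6-\theta)n^3\le J\le(\alpha/6+o(1))n^3,$$
and hence $\max d_J\ge(\alpha/2-3\theta)n^2$. A step made when $\delta(H)<(\alpha/2-c/2)n^2$ therefore increases $J$ by at least $cn^2/4$. There are at most $8\theta n/c$ such steps. Consequently, at all times,
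$$\delta(H)\ge(\alpha/2-c/2-16\theta/c)n^2-2n\ge(\alpha/2-c)n^2.$$
So the partition remains good.

*Phase 3: thin the edges inside $B$.* Delete each such edge independently with probability $\theta$. With high probability, all degrees now differ by $o(n^2)$, and the number of edges is $J+o(n^3)>0.4641\binom n3$. The margins, the cut, and the bad and missing sets are unchanged.

Theorem B(2) gives $|\mathcal B|-|\mathcal M|\le o(n^3)$ for the final partition. By (1),
$$J\le\tbinom a2b+(1-\theta)\,\mathrm{ex}(b,C_5)+o(n^3)\le(\psi(x_\theta)+o(1))n^3.$$
This contradicts (6). ∎

## 5. Charging bad edges to missing triples

Let $\ell\ge5$ with $3\nmid\ell$, and let $H$ be an extremal $C_\ell$-free 3-graph. Choose constants
$$1/n\ll\varepsilon\ll\tau\ll\eta\ll\rho\ll1/\ell,$$
and put $\xi=\sqrt\eta$. From now on, congruences are modulo 3.

**Lemma 6.** There are a partition $(A,B)$ with $|a-\gamma n|\le2\tau n$ and a set $W$ with $|W|\le\tau n$ such that:

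1. Each vertex outside $W$ lies in at most $2\eta n^2$ missing triples.
2. For $w\in W$, the number $\mu(w)$ of missing triples meeting $W$ exactly in $w$ is at least $\eta n^2/2$.
3. Each $w\in W\cap A$ lies in at most $0.26\mu(w)$ edges of type $AAA$. Each $w\in W\cap B$ lies in at most $0.91\mu(w)$ bad edges.

*Proof.* Theorem A or Theorem 3 gives a partition $(A^*,B^*)$, with sizes $a^*,b^*$, such that $|a^*-\gamma n|\le\varepsilon n$ and at most $\varepsilon n^3$ triples are missing. Put
$$\mu_A(v)=a^*b^*-|L_v[A^*,B^*]|,\qquad \mu_B(v)=\tbinom{a^*}2-|L_v[A^*]|.$$
For all but $\tau n$ vertices, the quantity belonging to their own part is at most $\eta n^2$. Leave these vertices in place. Move any other vertex to the opposite part if the other quantity is at most $\eta n^2$. Let $W$ be the set of remaining vertices.

Fix $w\in W$. Let $X$ be the set of vertices of $A^*$ with fewer than $\tau n$ neighbours in $B^*$ in the graph $L_w$. Let $R$ be the set of vertices of $A^*\setminus X$ with at least $\tau n$ neighbours in $A^*$ in $L_w$.

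We claim that $|R|<\tau n$. Otherwise, by Cauchy–Schwarz, $L_w$ has at least $\tau^5n^4$ walks $v_1v_2v_3v_4$ with $v_2,v_4\in R$ of each of the types $BAAA$ and $AABA$. Use the first type if $\ell\equiv2$ and the second if $\ell\equiv1$.

Extend $v_3v_4\dots v_1v_2$ to a sequence of $\ell-1$ vertices of type $AABAAB\dots A$ or $BAA\dots BAA$, respectively. There are at least $\tau^53^{-\ell}n^{\ell-1}$ such sequences. Only $O_\ell(\varepsilon n^{\ell-1})$ of them repeat a vertex, contain $w$, or have a missing consecutive triple. Any other sequence forms a $C_\ell$ with $w$. This proves the claim.

With $x=|X|$, it follows that
$$|L_w[A^*]|\le x^2/2+2\tau n^2,\qquad |L_w[A^*,B^*]|\le(a^*-x)b^*+\tau n^2.$$

If $x\le b^*/2$, put $w$ in $A$. Here $\mu_A(w)\ge xb^*-\tau n^2$, so
$$|L_w[A^*]|\le\mu_A(w)/4+3\tau n^2.$$

If $x>b^*/2$, put $w$ in $B$. Here $\mu_B(w)\ge(a^*-x)(a^*+x)/2-3\tau n^2$ and $2b^*/(a^*+x)<0.9$, so
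$$|L_w[A^*,B^*]|\le0.9\mu_B(w)+4\tau n^2.$$

Passing to the new partition, and ignoring triples with a second vertex in $W$, changes each count by $O(\tau n^2)$. Since $\tau\ll\eta$, all three statements follow. ∎

Fix this partition, and put $A_0=A\setminus W$ and $B_0=B\setminus W$. For a pair $e$ of type $AA$ or $AB$, define:

- $N(e)$, the set of vertices outside $W$ that complete $e$ to an edge of $H\cap K(A,B)$;
- $m(e)$, the number of vertices outside $W$ that complete $e$ to a missing triple.

Call $e$ *poor* if $m(e)>\rho n$, and *dead* if $|N(e)|<\rho n$. Dead pairs are poor. By Lemma 6(1),
$$\text{each vertex outside $W$ lies in at most $4\eta n/\rho\le\xi n$ poor pairs.} \tag{7}$$

We describe partial embeddings of $C_\ell$ by cyclic words. Lower-case letters are distinct fixed vertices. The letters $A,B$ are blanks, to be filled from $A_0,B_0$ respectively. A fixed pair *constrains* a blank if together they form a consecutive triple.

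**Lemma 7.** No cyclic word of length $\ell$ has all of the following properties.

- Each consecutive triple without blanks is an edge. Every other consecutive triple has two entries of type $A$ and one of type $B$.
- No vertex of $W$ is the only fixed entry of a consecutive triple.
- Each blank is constrained either by a single pair that is not dead, or only by pairs that are not poor.

*Proof.* Each blank has at least $\rho n$ candidates that form edges with all its constraining pairs. Fill the blanks independently and uniformly from their candidates. By Lemma 6(1), a triple with at least two blanks is missing with probability $O(\eta/\rho^3)$. Repetitions have probability $o(1)$. Some choice therefore gives a $C_\ell$. ∎

Let $F$ be the set of edges inside $A_0$ that contain no poor pair. Let $\mathcal G$ be the set of edges $upq$ with $u\in A$ and $p,q\in B_0$. Call such an edge *firm* if neither $up$ nor $uq$ is dead.

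If $\ell\equiv1$, the word $xyz\,B(AAB)^k$, where $k\ge1$, shows that no edge $xyz\subseteq A_0$ has both $xy$ and $yz$ non-poor. In particular,
$$F=\varnothing\quad\text{if }\ell\equiv1. \tag{8}$$

If $\ell\equiv2$, the word $xyzt\,B(AAB)^k$ gives the following.

**(P)** *There are no distinct edges $xyz,yzt\subseteq A_0$ with $xy$, $zt$ and $xt$ all non-poor. For $\ell\ge8$, the condition on $xt$ can be dropped.*

In either residue class, (7) now shows that every pair lies in at most $3\xi n$ edges of $H[A_0]$.

Define
$$s_1=\sum_{\text{poor }e\subseteq A_0}m(e),\qquad s_2=\sum_{\text{poor }e\in A_0\times B_0}m(e)+\sum_{w\in W\cap A}\mu(w),\qquad s_3=\sum_{w\in W\cap B}\mu(w).$$
For a poor pair $e$ avoiding $W$, all but $2\xi n$ of the triples counted by $m(e)$ contain no other poor pair. Hence
$$|\mathcal M|\ge0.99(s_1+s_2+s_3).$$

At most $3\xi s_1/\rho\le0.01s_1$ edges inside $A_0$ contain a poor pair. With Lemma 6(3), this gives
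$$|\mathcal B|\le|F|+|\mathcal G|+0.01s_1+0.26s_2+0.91s_3, \tag{9}$$
and therefore
$$|\mathcal B|-|\mathcal M|\le|F|+|\mathcal G|-0.98s_1-0.73s_2-0.08s_3. \tag{10}$$

A dead pair $e\in A\times B_0$ has $m(e)\ge|A_0|-1-\rho n$. It therefore lies in at most $b\le0.58\,m(e)$ edges of $\mathcal G$. Also $\sum_{p\in B_0}m(wp)=\mu(w)$ for $w\in W\cap A$. So at most $0.58s_2$ edges of $\mathcal G$ are not firm. Writing $\mathcal G^*$ for the set of firm edges, we obtain
$$|\mathcal B|-|\mathcal M|\le|F|+|\mathcal G^*|-0.98s_1-0.15s_2-0.08s_3. \tag{11}$$

If $s_1=s_2=s_3=0$, then $W$ is empty, there are no poor pairs, and $\mathcal B=F\cup\mathcal G^*$.

## 6. Proof of Theorem 1

### The case $\ell\equiv2$

The word $puq\,AA(BAA)^k$ shows that $\mathcal G^*=\varnothing$. Put $r(a)=P(a)$ if $\ell=5$, and $r(a)=\lfloor(a-1)/2\rfloor$ otherwise. We show that
$$|F|\le r(a)+0.6s_1. \tag{12}$$

**Suppose $\ell=5$.** We use an observation of Füredi [F]: in a graph $L$ on $s$ vertices, at least $|L|-\lfloor s/2\rfloor$ pairs have a common neighbour. Indeed, a non-isolated vertex $x$ lies in at least $\sum_{y\sim x}d(y)/d(x)-1$ such pairs. Now sum over $x$ and use $d(y)/d(x)+d(x)/d(y)\ge2$.

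Let $D$ be the number of pairs $xt$ for which there are distinct edges $xyz,yzt\in F$. For such a pair, each vertex of $B_0$ forms a missing triple with one of $xy$, $zt$, $xt$. So $m(xt)\ge|B_0|-2\rho n$, and
$$s_1\ge D(|B_0|-2\rho n).$$

If $D=0$, then $F$ is linear and $|F|\le P(a)$. If $D\ge1$, applying the observation to each link of $F$ gives
$$|F|\le\frac a3\Big(\Big\lfloor\frac{a-1}2\Big\rfloor+D\Big)\le P(a)+2+\frac{aD}3\le P(a)+0.6s_1.$$
The last inequality uses $\gamma/(3\beta)=1/\sqrt3<0.6$.

**Suppose $\ell\ge8$.** By (P), $F$ is linear. If it is a sunflower, then $|F|\le r(a)$, so assume it is not.

Let $e,e'\in F$ be disjoint. The word
$$x_1x_2x_3\,B\,y_1y_2y_3\,B(AAB)^k$$
shows that at least two vertices of $e'$ form a poor pair with some vertex of $e$. Otherwise, two vertices of $e'$ with no such pair could serve as $y_1,y_3$.

Given a vertex $v$, choose $e\in F$ avoiding it. At most three edges of $F$ through $v$ meet $e$. Each other edge of $F$ through $v$ contains a vertex, different from $v$, that forms a poor pair with a vertex of $e$. Linearity and (7) give $d_F(v)\le3+3\xi n\le4\xi n$.

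Let $\nu$ be the matching number of $F$. Then $|F|\le12\nu\xi n$, while $s_1\ge\binom\nu2\rho n\ge(\nu-1)\rho n$. Hence
$$|F|\le12\xi n+12\xi s_1/\rho.$$
So (12) holds strictly in this case.

**Conclusion.** By (1), (11) and (12),
$$|H|\le\tbinom a2b+r(a)+|H[B]|-0.08(s_1+s_2+s_3).$$
Section 3 gives $|H|\ge\binom a2b+r(a)+\mathrm{ex}(b)$. Thus all $s_i$ vanish, $H[B]$ is extremal, and $|\mathcal B|-|\mathcal M|=r(a)$.

Since $\mathcal B=F$ and $|F|\le r(a)$, we get $\mathcal M=\varnothing$ and $|F|=r(a)$. By the arguments above, $F$ is linear, and is a sunflower if $\ell\ge8$.

### The case $\ell\equiv1$, $\ell\ge10$

Here $F=\varnothing$ by (8). For $u\in A$, let $G_u=\{pq:upq\in\mathcal G^*\}$. Lemma 7 gives two facts.

- For distinct $u,v\in A_0$, the graphs $G_u,G_v$ are edge-disjoint. Use the word $upqv\,ABA(ABA)^k$.
- For distinct $u,v\in A$, every edge of $G_u$ meets every edge of $G_v$. Use the word $puq\,AA\,p'vq'\,AA(BAA)^k$. This is where $\ell\ge10$ is needed.

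Suppose two of the graphs $G_u$ are non-empty. Pick one edge from each. Their union has at most three vertices and meets every edge of every $G_u$. Thus
$$|\mathcal G^*|\le3n+3n|W\cap A|\le3n+0.01s_2.$$
By (1) and (11),
$$|H|\le\tbinom a2b+\mathrm{ex}(b)+3n<\tbinom{a+1}2(b-1)+\mathrm{ex}(b),$$
since $ab-a^2/2=\Omega(n^2)$. The right side is at most $\mathrm{ex}(n)$ by Section 3, a contradiction.

So all firm edges contain one vertex $v\in A$, and $|H[B]|+|\mathcal G^*|\le\mathrm{ex}(b+1)$. Comparing (1) and (11) with the construction shows that all $s_i$ vanish. Every bad edge therefore lies in $B\cup\{v\}$, and
$$|H|=\tbinom a2b-|\mathcal M|+|H[B\cup\{v\}]|.$$
It follows that $\mathcal M=\varnothing$ and that $H[B\cup\{v\}]$ is extremal.

In both cases $\tau$ can be arbitrarily small, so $a=(\gamma+o(1))n$. ∎

## 7. The tight 7-cycle

Put $\lambda=\gamma\beta/(1-\beta^2)$.

**Proposition 8.** There are $a+b=n$ with $b=(\beta+o(1))n$ such that
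$$\mathrm{ex}(n,C_7)\le\tbinom a2b+\mathrm{ex}(b,C_7)+(\lambda+o(1))b^2.$$

*Proof.* Keep the setting of Section 5, with the constants fixed and $n\to\infty$. By (8), $F=\varnothing$.

**Step 1: reduction to a coloured graph.** Say that $z\in A_0$ *supports* an edge $upq\in\mathcal G$ if
$$z\ne u,\qquad p,q\in N(uz),\qquad |N(uz)|\ge0.55|B_0|.$$
Call an edge *solid* if at least $\rho n$ vertices support it. Let $\mathcal G_z$ be the set of solid edges supported by $z$.

We count pairs $(z,upq)$ in which $z$ does not support $upq$.

- Let $u\in W$. A given $z$ fails to support at most $m(uz)|B_0|$ edges at $u$ if $m(uz)\le0.45|B_0|$, and at most $|B_0|^2/2$ otherwise. Both bounds are at most $m(uz)|B_0|/0.9$. The sum over $z$ is at most $\mu(u)|B_0|/0.9$.
- Let $u\in A_0$. By (7), at most $1+\xi n+m(up)+m(uq)$ vertices fail to support $upq$. A non-poor pair contributes at most $\rho n$, and a poor pair lies in at most $|B_0|$ edges of $\mathcal G$.

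The total is at most $3\rho n|\mathcal G|+s_2|B_0|/0.9$. Non-solid edges account for at most $\rho n|\mathcal G|$ supporting pairs. Hence
$$\frac1{|A_0|}\sum_{z\in A_0}|\mathcal G_z|\ge(1-7\rho)|\mathcal G|-0.65s_2. \tag{13}$$

There are no two distinct solid edges $upq$ and $vpq$. Otherwise, by (7), choose respective supporters $y,y'$ such that $u,v,y,y'$ are distinct and $yy'$ is not poor. The set $N(uy)\cap N(vy')\cap N(yy')$ has at least $0.1|B_0|-\rho n$ elements. Any element $r\ne p,q$ of it gives the tight cycle $u\,p\,q\,v\,y'\,r\,y$.

In particular, $|\mathcal G_z|\le n^2$. Since $K(A,B)\cup H[B]$ is $C_7$-free, extremality gives $|\mathcal B|\ge|\mathcal M|$. Now (10) and (13) imply $|\mathcal G|,s_1,s_2,s_3=O(n^2)$. By (9),
$$|\mathcal M|\le|\mathcal B|=O(n^2). \tag{14}$$
By (1) and (2), $b=(\beta+o(1))n$ and $H[B]$ has density $\alpha-o(1)$.

By (14), all but $o(n)$ vertices lie in at most $n^{1.1}$ missing triples. So we can fix such a vertex $z\in A_0$ with
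$$|\mathcal G_z|\ge(1-7\rho)|\mathcal G|-0.65s_2-o(n^2). \tag{15}$$
Let $G$ be the graph on $B$ that has an edge $pq$ of *colour* $u$ for each $upq\in\mathcal G_z$. Each edge has exactly one colour.

Suppose distinct colours $u,v$ appear at a vertex $q$, on edges $pq$ and $qr$. Then $uvq\in\mathcal M$, by Lemma 7 applied to the word $p\,u\,q\,v\,r\,AA$. Thus, if $k_q$ colours appear at $q$, we have $\sum_q\binom{k_q}2\le|\mathcal M|$. By (14),
$$\sum_qk_q=O(n^{3/2}). \tag{16}$$

**Step 2: one level inside $B$.** Let $X,Y\subseteq B$ be disjoint sets of size $\Omega(n)$ with $|X|\le2|Y|$. Suppose that only $o(n^3)$ triples of $K(X,Y)$ are absent from $H$. We claim that
$$|G[X]|+|G[X,Y]|\le|X||Y|+o(n^2). \tag{17}$$

For $x\in B$, put $U(x)=\{u\in A:uzx\in\mathcal M\}$. By the choice of $z$, we have $\sum_x|U(x)|\le n^{1.1}$. Discard $o(n^2)$ edges of $G[X]\cup G[X,Y]$ so that, uniformly over the remaining edges:

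- each edge lies in $o(n)$ absent triples of $K(X,Y)$;
- each endpoint $x$ lies in $o(n^2)$ such triples and has $|U(x)|\le n^{1/4}$.

Fix $\delta>0$. Let $R$ be the set of vertices of $X$ with at least $\delta n$ remaining neighbours in each of $X$ and $Y$. If $|R|<\delta n$, the number of remaining edges is
$$\sum_{x\in X}\big(\tfrac12d_X(x)+d_Y(x)\big)\le|X||Y|+2\delta n^2.$$
So it suffices to rule out $|R|\ge\delta n$.

In that case, at least $\delta^2n^2$ remaining edges join $R$ to $Y$. By (16), some $y\in Y$ is joined in a single colour $v$ to $\Omega(\sqrt n)$ vertices of $R$. Choose $x_0,\dots,x_k$ among them, where $k=\lfloor n^{1/4}\rfloor+1$.

For each $i$, choose a remaining edge $x_it_i$ with $t_i\in X\setminus\{x_0,\dots,x_k\}$ and $yx_it_i\in H$. Let $u_i$ be its colour. Take any $j\ne i$.

If $u_i=v$, then $t_i\,x_i\,v\,y\,x_j\,x'\,y'$ is a tight 7-cycle for almost all $(x',y')\in X\times Y$. So $u_i\ne v$.

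Now consider the cyclic sequence
$$u_i\ z\ x_j\ v\ y\ x_i\ t_i .$$
Since $z$ supports both $vyx_j$ and $u_ix_it_i$, all its consecutive triples other than $u_izx_j$ are edges. Therefore $u_i\in U(x_j)$.

On the other hand, $u_i\notin U(x_i)$, because $z$ supports $u_ix_it_i$. So the $u_i$ are distinct, and $|U(x_0)|\ge k>n^{1/4}$. This contradiction proves (17).

**Step 3: summing over levels.** Fix $h$, and apply Theorem A $h$ times, starting from $Y_0=B$. This gives partitions $Y_{j-1}=X_j\cup Y_j$ with $|Y_j|=(\beta^j+o(1))b$, to each of which (17) applies. Hence
$$|G|\le\Big(\sum_{j=1}^h\gamma\beta^{2j-1}+\beta^{2h}+o(1)\Big)b^2.$$
As $h$ is arbitrary, $|G|\le(\lambda+o(1))b^2$. By (10) and (15),
$$|\mathcal B|-|\mathcal M|\le|\mathcal G|-0.73s_2\le\frac{\lambda+o(1)}{1-7\rho}\,b^2.$$
Since $\rho$ can be arbitrarily small, (1) completes the proof. ∎

## 8. Proof of Theorem 2

Put $E(n)=\mathrm{ex}(n)-f(n)\ge0$. Compare Theorem 1 and Proposition 8 with the recurrence for $f$. For some $n'=(\beta+o(1))n$, we get
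$$E(n)\le E(n')+(r+o(1))n^s, \tag{18}$$
where $s$ and $r$ are as follows.

| Length | $s$ | $r$ | $r/(1-\beta^s)$ |
|---|---|---|---|
| $\ell=5$ | 2 | $\gamma^2/6$ | $\alpha/6$ |
| $\ell=7$ | 2 | $\lambda\beta^2$ | $\alpha^2/(3\sqrt3)$ |
| $\ell\ge8$, $\ell\equiv2$ | 1 | $\gamma/2$ | $1/2$ |
| $\ell\ge10$, $\ell\equiv1$ | 2 | $\gamma\beta-\gamma^2/2$ | $\alpha^2/6$ |

In the last row we take $n'=b+1$ and use
$$\tbinom a2b-\tbinom{a-1}2(b+1)=(\gamma\beta-\gamma^2/2+o(1))n^2.$$

Induction on (18) gives $E(n)=O(n^s)$. Dividing (18) by $n^s$ then gives
$$\limsup_{n\to\infty} E(n)/n^s\le r/(1-\beta^s).$$

For $\ell\ne7$, apply the constructions of Section 3 at a split that is optimal for $f(n)$, shifted by one vertex in the last row. This gives the reverse of (18) for another $n'=(\beta+o(1))n$, and hence the matching lower limit. For $\ell=7$, the lower limit is (3). ∎
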